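# Analyticity of solutions to nonlinear parabolic stochastic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every classical solution of a fully nonlinear, stochastically parabolic system with analytic nonlinearities is almost surely real analytic in space at all positive times. The result is local, covers systems of any even order, and allows noise that depends nonlinearly on derivatives of the solution. For the Navier–Stokes equations with analytic transport noise of any size, solutions in the critical space $H^{d/2-1}$ are shown to have a radius of analyticity at least of order $\sqrt t$. Both results follow from a holomorphic implicit function theorem for stochastic evolution equations.

## 1. Introduction

Parabolic equations whose noise acts on derivatives of the unknown arise in filtering, in the motion of random interfaces and in models of turbulent transport. Without noise, it is a basic principle that classical solutions of analytic equations are analytic. For elliptic problems this is the answer of Bernstein [6] and Petrowsky [21] to the classical form of Hilbert's nineteenth problem. Friedman [12] proved the corresponding statement for the space variables of nonlinear parabolic systems.

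With noise, there is an extensive theory of Sobolev and Hölder regularity; see [9, 14] for linear equations and [1, 2, 3, 8] for nonlinear ones. Analyticity is known in special situations, mostly by energy estimates in the spirit of Foias and Temam [11]. Mattingly [20] and Shirikyan [22] treated the two-dimensional Navier–Stokes equations with additive noise. Crisan and Mensah [7] included multiplicative and transport noise and constructed local-in-time analytic solutions from $H^1$ data. Lü and Wang [18] recently proved analytic estimates for a linear backward equation on the torus. These results are global in space and concern linear or semilinear equations. To our knowledge, the stochastic counterpart of Friedman's theorem has remained open, even for quasilinear scalar equations such as stochastic mean curvature flow.

The purpose of this article is to prove that theorem for systems
$$du=F(t,x,u,\dots,\nabla^{2m}u)\,dt+\sum_{k\ge1}G_k(t,x,u,\dots,\nabla^m u)\,dW^k .$$

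First, the hypotheses are only analyticity of $F$ and $G$, the usual stochastic parabolicity condition, and continuity of the derivatives that occur in the equation. The dependence on time and chance may be merely measurable. We need no boundary conditions, growth conditions or moment bounds.

Second, the proof extends the parameter trick of Masuda [19] and Angenent [4] to stochastic equations. In this method one composes the solution with a family of transformations and applies the implicit function theorem to the parameter. We use the truncated translations of Escher, Prüss and Simonett [10]. Agresti and Veraar remark in [1, Section 1.3] that a stochastic version of the method seems impossible, since solutions are not differentiable in time.

Spatial transformations meet a further obstacle. Stochastic estimates hold in the mean, and the nonlinearities do not act holomorphically on spaces of integrable random variables. Truncating them destroys holomorphy, and so does stopping the solution at a time that depends on the parameter. We instead stop a Hilbert norm of the whole Taylor series in the parameter. Parseval's identity then reduces its convergence to the linear mean-square estimate.

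Third, the method applies to nonlocal equations and at critical regularity. For the Navier–Stokes equations with transport noise, we obtain analyticity on the whole interval of existence from data in $H^{d/2-1}$. The radius is at least of order $\sqrt t$, compared with $t$ in [7]. In two dimensions this covers all solutions in the energy class.

Section 2 fixes the setting and Section 3 states the results. Section 4 contains the linear estimates, and Section 5 the implicit function theorem. The main results are proved in Section 6, and Section 7 comments on the method and its limits.

## 2. Preliminaries

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfy the usual conditions and carry independent real $(\mathcal F_t)$-Brownian motions $W^k$. We write $g\,dW=\sum_k g_k\,dW^k$. Throughout, $T<\infty$ and $\tau\le T$ is a stopping time. The setting is preserved if we condition on an event in $\mathcal F_{t_0}$ of positive probability and take $t_0$ as the initial time.

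Function spaces are complex. We write $\|\cdot\|_s$ for the norm of $H^s$, and set $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $D=-i\nabla$.

Let $d,m,N\ge1$ and let $O\subset\mathbb R^d$ be open. For $u\colon O\to\mathbb R^N$ put $J^qu=(\partial^\alpha u)_{|\alpha|\le q}\in\mathbb R^{N_q}$. We consider
$$du=F(t,x,J^{2m}u)\,dt+G(t,x,J^mu)\,dW. \tag{2.1}$$
Let $U\subset\mathbb C^d\times\mathbb C^{N_{2m}}$ be open, with points $(x,z)$, $z=(z_\alpha)$, and let $U_{\mathbb R}$ be its set of real points. We assume:

**(A)** The maps $F\colon\Omega\times[0,T]\times U\to\mathbb C^N$ and $G\colon\Omega\times[0,T]\times U\to\ell^2(\mathbb C^N)$ are progressively measurable for fixed $(x,z)$ and holomorphic in $(x,z)$. For every $\omega$ and every compact $\mathcal K\subset U$ they are bounded on $[0,T]\times\mathcal K$. The map $G$ depends on $z$ only through the $z_\alpha$ with $|\alpha|\le m$.

**(P)** For every $\omega$ and every compact $\mathcal K\subset U_{\mathbb R}$ there is $\theta>0$ such that the symbols
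$$\mathfrak a(\xi)=\sum_{|\alpha|=2m}\partial_{z_\alpha}F\,(i\xi)^\alpha,\qquad \mathfrak b(\xi)=\sum_{|\alpha|=m}\partial_{z_\alpha}G\,(i\xi)^\alpha$$
satisfy, on $[0,T]\times\mathcal K$,
$$2\operatorname{Re}(\mathfrak a(\xi)\zeta,\zeta)+|\mathfrak b(\xi)\zeta|_{\ell^2}^2\le-\theta|\xi|^{2m}|\zeta|^2,\qquad \xi\in\mathbb R^d,\ \zeta\in\mathbb C^N. \tag{2.2}$$

A *classical solution* on $[0,\tau]\times O$ is an adapted $\mathbb R^N$-valued field $u$ with three properties:

- $J^{2m}u$ is continuous on $[0,\tau]\times O$;
- $(x,J^{2m}u(t,x))\in U$ on this set;
- for each $x\in O$, equation (2.1) holds on $[0,\tau]$ in the Itô sense.

By the stochastic Fubini theorem, (2.1) then also holds in $L^2_{\rm loc}(O)$.

We also consider the Navier–Stokes equations on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge2$. Let $P$ be the Helmholtz projection, $H^s_\sigma=PH^s$, and $B_kv=P(b_k\cdot\nabla v+c_kv)$. For $\nu>0$ the equations are
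$$du=\Big[\nu\Delta u-P\operatorname{div}(u\otimes u)+\tfrac12\sum_kB_k^2u+Pf\Big]dt+\sum_k(B_ku+Pg_k)\,dW^k. \tag{2.3}$$
This is the Itô form of the equations with Stratonovich noise. Transport noise corresponds to $c_k=0$, and Lie transport noise to $c_kv=\sum_j v_j\nabla b_k^j$. The vector fields $b_k,g_k,f$ and the matrices $c_k$ are real functions of $x$. We assume that they extend holomorphically to a strip $\Sigma=\{|\operatorname{Im}x|<r_0\}$ and that
$$\sup_\Sigma|f|+\sum_k\sup_\Sigma\big(|b_k|+|c_k|+|g_k|\big)^2<\infty. \tag{2.4}$$

## 3. Main Results

**Theorem 3.1 (Interior analyticity).** *Assume (A) and (P), and let $u$ be a classical solution of (2.1) on $[0,\tau]\times O$. Then, almost surely, for every compact $Q\subset(0,\tau]\times O$ there is $C=C(\omega,Q)<\infty$ such that*
$$\sup_Q|\partial_x^\alpha u|\le C^{|\alpha|+1}\alpha!\qquad\text{for all }\alpha\in\mathbb N_0^d. \tag{3.1}$$

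For an equation that degenerates, the conclusion holds on the random set where the equation is analytic and parabolic.

**Corollary 3.2.** *Assume (A) and (P). Let $u$ be an adapted field with $J^{2m}u$ continuous on $[0,\tau]\times O$, and put*
$$\mathcal R=\{(t,x)\in(0,\tau]\times O:\ (x,J^{2m}u(t,x))\in U\}.$$
*Suppose that each $u(\cdot,x)$ is an Itô process whose coefficients are given by (2.1) whenever $(t,x)\in\mathcal R$. Then, almost surely, (3.1) holds for every compact $Q\subset\mathcal R$.*

**Theorem 3.3 (Navier–Stokes equations).** *Assume (2.4). Let $u$ be an adapted solution of (2.3) with paths in $C([0,\tau];H^{d/2-1}_\sigma)\cap L^2(0,\tau;H^{d/2}_\sigma)$. Then, almost surely, there is $\rho>0$ such that*
$$\sup_{0\le t\le\tau}\big\|e^{\rho\sqrt t\,|D|}u(t)\big\|_{d/2-1}<\infty .$$

**Remarks 3.4.**

(a) Theorem 3.1 applies to the Itô form of scalar equations
$$du=F_0(x,u,\nabla u,\nabla^2u)\,dt+\sum_{k=1}^nH_k(x,u,\nabla u)\circ dW^k$$
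with real analytic $F_0,H_k$ and elliptic $F_0$. Indeed, the Itô correction cancels the term $|\mathfrak b\zeta|^2$ in (2.2). Stochastic mean curvature flow of graphs is the case $H_1=\langle\nabla u\rangle$, $F_0=H_1\operatorname{div}(\nabla u/H_1)$.

(b) The exceptional null set does not depend on $t$. If $O$ is connected and $u,\tilde u$ are classical solutions, then almost surely, for every $t\in(0,\tau]$, either $u(t)=\tilde u(t)$ on $O$ or these functions agree only on a set of measure zero.

(c) One cannot allow $\theta=0$ in (2.2). The equation $du=\frac12u_{xx}\,dt+u_x\,dW$ has the solutions $u_0(x+W_t)$, which gain no regularity.

(d) In Theorem 3.3, $\sqrt t$ cannot be replaced by $t^\gamma$ with $\gamma<1/2$. To see this, take a shear flow without noise or forcing whose initial Fourier coefficients decay polynomially, and evaluate the coefficient at $\xi$ at time $|\xi|^{-2}$.

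(e) Both theorems apply to maximal solutions, by taking for $\tau$ the members of a localizing sequence. For existence results concerning (2.3) in critical spaces, see [2, 5].

## 4. Linear Theory

Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple of separable complex Hilbert spaces with $\|v\|_H\le\|v\|_V$. Set $Z=V^*\times\ell^2(H)$. For $h=(h',h'')\in Z$ write $h\,d\mathbf W=h'\,dt+h''\,dW$. The path space is $\mathbb X(t)=C([0,t];H)\cap L^2(0,t;V)$, with
$$\|w\|_{\mathbb X(t)}^2=\sup_{[0,t]}\|w\|_H^2+\int_0^t\|w\|_V^2 .$$

Let $\mathcal L=(A,B)$ be a strongly progressively measurable family of bounded linear operators $V\to Z$. We assume:

**(H1)** There are constants $K,\theta>0$ and a progressive process $\mu\ge1$ with $\int_0^\tau\mu^2\,dt\le K$ such that, for $t<\tau$ and $v\in V$,
$$\|\mathcal Lv\|_Z\le K\|v\|_V+\mu\|v\|_H,\qquad 2\operatorname{Re}\langle Av,v\rangle+\|Bv\|_{\ell^2(H)}^2\le-\theta\|v\|_V^2+\mu^2\|v\|_H^2 .$$

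We use two results of Krylov and Rozovskii [15]; see also [16, Theorems 4.2.4 and 4.2.5]. Let $h\in L^2(\Omega\times(0,T);Z)$ be progressive.

- If $w=\int_0^\cdot h\,d\mathbf W$ belongs to $L^2(\Omega\times(0,T);V)$, then $w$ is continuous in $H$ and
$$d\|w\|_H^2=\big(2\operatorname{Re}\langle h',w\rangle+\|h''\|_{\ell^2(H)}^2\big)dt+2\operatorname{Re}(h'',w)_H\,dW .$$
- If (H1) holds with $\tau=T$ and constant $\mu$, then equation (4.1) below has a solution in $L^2(\Omega;\mathbb X(T))$.

**Proposition 4.1.** *Assume (H1), and let $h$ be progressive with paths in $L^2(0,\tau;Z)$. Then*
$$dw=(\mathcal Lw+h)\,d\mathbf W,\qquad w(0)=0, \tag{4.1}$$
*has a unique adapted solution with paths in $\mathbb X(\tau)$. For every stopping time $\sigma\le\tau$,*
$$\mathbb E\|w\|_{\mathbb X(\sigma)}^2\le C(K,\theta)\,\mathbb E\int_0^\sigma\|h\|_Z^2\,dt. \tag{4.2}$$

*Proof.* Let $w$ be a solution. By localization we may assume that $\|w\|_{\mathbb X(\sigma)}$ and $\int_0^\sigma\|h\|_Z^2$ are bounded. By (H1), the drift of $\|w\|_H^2$ is at most
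$$-\tfrac\theta2\|w\|_V^2+2\mu^2\|w\|_H^2+C\|h\|_Z^2 .$$
Apply the product rule with the factor $\exp(-3\int_0^t\mu^2)\in[e^{-3K},1]$ and take expectations. This gives
$$\mathbb E\int_0^\sigma\big(\|w\|_V^2+\mu^2\|w\|_H^2\big)\le C\,\mathbb E\int_0^\sigma\|h\|_Z^2. \tag{4.3}$$
By the Burkholder–Davis–Gundy inequality, the expected supremum of the martingale part is at most $\frac12\mathbb E\sup\|w\|_H^2+C\,\mathbb E\int\|Bw+h''\|^2$. Together with (4.3), this proves (4.2) and uniqueness.

For existence we may assume, again by localization, that $h$ is square integrable and vanishes after $\tau$. Put $\mu=1$ after $\tau$, and let $\mathcal J\colon V\to V^*$ be the Riesz map. Set $\mathcal L_R=\mathcal L$ on $\{t<\tau,\ \mu\le R\}$ and $\mathcal L_R=(-\theta\mathcal J,0)$ elsewhere. The equation with $\mathcal L_R$ has a solution $w_R$.

By (4.3), both $w_R$ and $\mathcal L_Rw_R$ are bounded in $L^2(\Omega\times(0,T))$, with values in $V$ and $Z$ respectively. Pass to weak limits $w$ and $\ell$ along a subsequence. Then $w=\int_0^\cdot(\ell+h)\,d\mathbf W$, and $\ell=\mathcal Lw$ on each set $\{t<\tau,\ \mu\le R\}$. The continuous version of $w$ solves (4.1). ∎

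**Lemma 4.2.** *Let $s\ge m$ be an integer and $(V,H,V^*)=(H^{s+m},H^s,H^{s-m})$ on $\mathbb R^d$. Let $A$ and $B$ be differential operators of orders $2m$ and $m$, the latter $\ell^2$-valued. Suppose that their coefficients are progressive and uniformly bounded in $C_b^{s+m}$, and that their principal symbols satisfy (2.2) with a fixed $\theta$. Then (H1) holds with constant $\mu$, and its constants depend only on these bounds and on $\theta,s,m,d,N,T$.*

*Proof.* The boundedness is clear. Write $\langle\xi\rangle^{2s}=\sum_{|\alpha|\le s}c_\alpha\xi^{2\alpha}$. For $v\in C_c^\infty$,
$$2\operatorname{Re}\langle Av,v\rangle+\|Bv\|_{\ell^2(H)}^2=\sum_{|\alpha|\le s}c_\alpha\big[2\operatorname{Re}(\partial^\alpha Av,\partial^\alpha v)_{L^2}+\|\partial^\alpha Bv\|_0^2\big].$$
In the first term, move $\min\{m,|\alpha|\}$ derivatives to the right. Up to an error bounded by $C\|v\|_{s+m}\|v\|_{s+m-1}$, we obtain a Hermitian form in the derivatives of order $s+m$ with bounded Lipschitz coefficients. Its symbol is $|\xi|^{2s}$ times the left side of (2.2). Gårding's inequality and interpolation finish the proof. ∎

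## 5. Nonlinear evolution equations and holomorphic dependence

We now consider
$$dw=\big(\mathcal Lw+\mathcal N(t,\lambda,w)\big)\,d\mathbf W,\qquad w(0)=0, \tag{5.1}$$
with a complex parameter $\lambda$. Besides (H1) we assume:

**(H2)** There is $r\in(0,1]$ such that, for $t<\tau$, the map $\mathcal N(\omega,t,\cdot,\cdot)$ is holomorphic from $\{(\lambda,v)\in\mathbb C\times V:|\lambda|<r,\ \|v\|_H<r\}$ to $Z$. It is progressive for fixed $(\lambda,v)$, and
$$\|\mathcal N(t,\lambda,v)\|_Z\le|\lambda|\,\mu(t)+K\big(|\lambda|+\|v\|_H\big)\|v\|_V .$$

**Theorem 5.1.** *Assume (H1) and (H2). There are constants $\varepsilon_0,C>0$ depending only on $K,\theta,r$, adapted processes $w_1,w_2,\dots$ with paths in $\mathbb X(\tau)$, and stopping times $\sigma_\varepsilon\le\tau$ for $0<\varepsilon\le\varepsilon_0$, with the following properties.*

*(a) $\mathbb P(\sigma_\varepsilon<\tau)\le C\varepsilon^2$ and $\sum_{n\ge1}\varepsilon^n\|w_n\|_{\mathbb X(\sigma_\varepsilon)}\le r/4$.*

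*(b) For $|\lambda|<\varepsilon$, the process $w(\lambda)=\sum_{n\ge1}\lambda^nw_n$ solves (5.1) on $[0,\sigma_\varepsilon]$.*

*(c) Let $|\lambda|<\varepsilon$. Let $v$ be an adapted process with paths in $\mathbb X(\tau)$ which solves (5.1) up to time $\tau\wedge\inf\{t:\|v(t)\|_H\ge r/2\}$. Then $v=w(\lambda)$ on $[0,\sigma_\varepsilon]$ almost surely.*

*Proof.* Let $0<\varepsilon\le\delta\le r/8$. In this proof $C$ depends only on $K$ and $\theta$. We take $\delta$ so small that $C\delta^2\le\frac12$ in Steps 3 and 4, and set $\varepsilon_0=\delta$.

**Step 1. Cauchy estimates.** Let $|\lambda|\le\varepsilon$ and $\|v\|_H\le3\delta$, and put $\beta=\|v\|_V+\varepsilon\mu/\delta$. Suppose that $|\lambda'|\le2\varepsilon$, $\|v'-v\|_H\le\delta$ and $\|v'-v\|_V\le\beta$. Then (H2) gives
$$\|\mathcal N(\lambda',v')\|_Z\le2\varepsilon\mu+12K\delta\beta\le C\delta\beta .$$
Apply Cauchy's estimate in $\lambda$ with radius $\varepsilon$, and in a direction $e\in V$ with radius $(\|e\|_H/\delta+\|e\|_V/\beta)^{-1}$. We obtain
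$$\varepsilon\|\partial_\lambda\mathcal N(\lambda,v)\|_Z\le C\delta\beta,\qquad \|\partial_v\mathcal N(\lambda,v)e\|_Z\le C\big(\beta\|e\|_H+\delta\|e\|_V\big). \tag{5.2}$$

**Step 2. The formal series.** By (H2), $\mathcal N(0,0)=0$ and $\partial_v\mathcal N(0,0)=0$. Let $p$ be a holomorphic $V$-valued function with $p(0)=0$. The coefficient of $\lambda^n$ in $\mathcal N(\lambda,p(\lambda))$ then depends only on the coefficients of $p$ of order less than $n$.

Given $w_1,\dots,w_{n-1}$, let $h_n(t)$ be the coefficient of $\lambda^n$ in
$$\mathcal N\Big(t,\lambda,\sum_{j<n}\lambda^jw_j(t)\Big).$$
This process is progressive, being a limit of difference quotients. Cauchy's estimate on a circle whose radius depends only on $\omega$ and $n$ gives
$$\|h_n\|_Z\le C(\omega,n)\Big(\mu+\sum_{j<n}\|w_j\|_V\Big).$$
Hence $h_n$ has paths in $L^2(0,\tau;Z)$. Define $w_n$ as the solution of (4.1) with $h=h_n$.

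**Step 3. Convergence.** Set
$$E_n(t)=\sum_{j\le n}j^2\varepsilon^{2j}\|w_j\|_{\mathbb X(t)}^2,\qquad Y_n(t)=\sum_{j\le n}j^2\varepsilon^{2j}\|w_j(t)\|_V^2 .$$
The process $E_n$ is continuous, adapted and nondecreasing, and $E_n(0)=0$. The stopping times $\tau_n=\tau\wedge\inf\{t:E_n(t)\ge\delta^2\}$ are nonincreasing in $n$.

Fix $t<\tau_n$ with $Y_n(t)<\infty$, and let $p(\lambda)=\sum_{j\le n}\lambda^jw_j(t)$. By the Cauchy–Schwarz inequality,
$$\|p(\lambda)\|_H\le2\delta,\qquad\|p(\lambda)\|_V\le2Y_n^{1/2}\qquad\text{for }|\lambda|\le\varepsilon .$$
Let $\operatorname{av}$ denote the average over the circle $|\lambda|=\varepsilon$. Parseval's identity gives
$$\operatorname{av}\|\lambda p'\|_H^2\le\delta^2,\qquad\operatorname{av}\|\lambda p'\|_V^2=Y_n .$$

The function $q(\lambda)=\mathcal N(t,\lambda,p(\lambda))$ is holomorphic near the closed disc $|\lambda|\le\varepsilon$. By Step 2, its coefficients of orders $1,\dots,n$ are $h_1(t),\dots,h_n(t)$. By (5.2),
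$$\|\lambda q'\|_Z\le C\big(2Y_n^{1/2}+\varepsilon\mu/\delta\big)\big(\delta+\|\lambda p'\|_H\big)+C\delta\|\lambda p'\|_V .$$
A second use of Parseval's identity yields
$$\sum_{j\le n}j^2\varepsilon^{2j}\|h_j(t)\|_Z^2\le\operatorname{av}\|\lambda q'\|_Z^2\le C\big(\delta^2Y_n(t)+\varepsilon^2\mu(t)^2\big). \tag{5.3}$$

Now apply (4.2) to each of $w_1,\dots,w_n$ with the same stopping time $\tau_n$, and sum with weights $j^2\varepsilon^{2j}$. Since $\int_0^{\tau_n}Y_n\le E_n(\tau_n)\le\delta^2$, we find
$$\mathbb EE_n(\tau_n)\le C\delta^2\,\mathbb EE_n(\tau_n)+C\varepsilon^2 .$$
Thus $\delta^2\,\mathbb P(\tau_n<\tau)\le\mathbb EE_n(\tau_n)\le2C\varepsilon^2$, uniformly in $n$.

Put $\sigma_\varepsilon=\inf_n\tau_n$, which is a stopping time by right-continuity of the filtration. The events $\{\tau_n<\tau\}$ increase to $\{\sigma_\varepsilon<\tau\}$. Moreover, $E_n(\sigma_\varepsilon)\le\delta^2$ for all $n$, so that
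$$\sum_n\varepsilon^n\|w_n\|_{\mathbb X(\sigma_\varepsilon)}\le2\delta. \tag{5.4}$$
This proves (a).

By (5.3), the sum $\sum_n\varepsilon^n\|h_n\|_{L^2(0,\sigma_\varepsilon;Z)}$ also has a deterministic bound. For almost every $t<\sigma_\varepsilon$ we have $\sup_nY_n(t)<\infty$. For such $t$, the function $w(\lambda)(t)$ is holomorphic in $|\lambda|<\varepsilon$ with values in $V$, and $\mathcal N(t,\lambda,w(\lambda)(t))=\sum_n\lambda^nh_n(t)$. Summing the equations for $\lambda^nw_n$ proves (b).

**Step 4. Uniqueness.** Let $\sigma=\sigma_\varepsilon\wedge\inf\{t:\|v(t)\|_H\ge3\delta\}$. Put $e=v-w(\lambda)$ and $\beta=\|v\|_V+\|w(\lambda)\|_V+\mu$. By (5.2), the process $e$ solves (4.1) on $[0,\sigma]$ with
$$\|h\|_Z\le C\big(\beta\|e\|_H+\delta\|e\|_V\big).$$
Let $\sigma^i=\sigma\wedge\inf\{t:\int_0^t\beta^2\ge i\delta^2\}$ for $i\ge0$. If $e=0$ on $[0,\sigma^i]$, then (4.2) gives
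$$\mathbb E\|e\|_{\mathbb X(\sigma^{i+1})}^2\le C\delta^2\,\mathbb E\|e\|_{\mathbb X(\sigma^{i+1})}^2<\infty ,$$
so $e=0$ on $[0,\sigma^{i+1}]$. Almost surely $\sigma^i=\sigma$ for large $i$, hence $e=0$ on $[0,\sigma]$. By (5.4), $\|v\|_H\le2\delta$ on this interval, and therefore $\sigma=\sigma_\varepsilon$. ∎

## 6. Proofs of the main results

### 6.1. Composition estimates

For integers $S\ge1$, $l\ge0$ and a number $L\ge1$, set
$$\Lambda=\min\{\langle D\rangle,L\}^S,\qquad|v|_l=\|\Lambda v\|_l .$$
This norm is finite on $H^l(\mathbb R^d)$ and increases to $\|v\|_{S+l}$ as $L\to\infty$. Part (a) of the next lemma is Moser's estimate. Part (b) follows from it by nonlinear interpolation in the manner of Tartar [23].

**Lemma 6.1.** *Let $\Psi(x,y)$ be a function on $\mathbb R^d\times\mathbb R^p$ with values in a Hilbert space, such that $\Psi(x,0)=0$ and $\partial_y\Psi(x,0)=0$. Suppose that $\|\Psi\|_{C_b^{n+2}}\le M$, and let $y\colon\mathbb R^d\to\mathbb R^p$ satisfy $\|y\|_\infty\le M$. The following estimates hold with constants depending only on $M,n,S,l,d,p$.*

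*(a) $\|\Psi(\cdot,y)\|_n\le C\|y\|_\infty\|y\|_n$.*

*(b) If $n=S+l+1$, then $|\Psi(\cdot,y)|_l\le C\|y\|_\infty|y|_l$.*

*(c) $|\varphi v|_l\le C\|\varphi\|_{S+l+d}\,|v|_l$, and $|v|_l\le\epsilon|v|_{l+1}+\epsilon^{-S-l}\|v\|_0$ for $0<\epsilon\le1$.*

*Proof.* (a) A derivative of $\Psi(x,y(x))$ of order at most $n$ is a sum of terms
$$(\partial_x^{\alpha_0}\partial_y^j\Psi)(x,y)\,\partial^{\alpha_1}y\cdots\partial^{\alpha_j}y,\qquad\textstyle\sum_i|\alpha_i|\le n .$$
The first factor is $O(|y|^2)$ for $j=0$ and $O(|y|)$ for $j=1$. For $j\ge2$, the Hölder and Gagliardo–Nirenberg inequalities bound the $L^2$ norm of the product by $C\|y\|_\infty^{j-1}\|y\|_n$.

(b) For $R\ge1$ put $[v]_R=\|\min\{\langle D\rangle/R,1\}^nv\|_0$. Let $\phi\in C_c^\infty$ be real and even, with $\phi=1$ on the unit ball, and put $y_R=\phi(D/R)y$. Then
$$\|y_R\|_\infty\le C\|y\|_\infty,\qquad R^{-n}\|y_R\|_n+\|y-y_R\|_0\le C[y]_R .$$
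Part (a) and the mean value theorem give
$$[\Psi(\cdot,y)]_R\le R^{-n}\|\Psi(\cdot,y_R)\|_n+\|\Psi(\cdot,y)-\Psi(\cdot,y_R)\|_0\le C\|y\|_\infty[y]_R. \tag{6.1}$$

Let $\varpi(R)=R^{2l}\min\{R,L\}^{2S}$. For $R\ge a\ge1$ we have $0\le\varpi'(R)\le2(n-1)\varpi(a)(R/a)^{2n-2}/R$. Splitting the following integral at $R=a$ therefore gives
$$\varpi(a)\le1+\int_1^\infty\min\{a/R,1\}^{2n}\varpi'(R)\,dR\le n\,\varpi(a).$$
Thus $|v|_l^2$ is equivalent to $\|v\|_0^2+\int_1^\infty[v]_R^2\,\varpi'(R)\,dR$, uniformly in $L$. Squaring and integrating (6.1) proves (b).

(c) The first estimate follows from $\varpi(\langle\xi\rangle)\le C\langle\xi-\xi'\rangle^{2(S+l)}\varpi(\langle\xi'\rangle)$ and Young's inequality. For the second, split the frequencies at $\langle\xi\rangle=1/\epsilon$. ∎

### 6.2. Smoothness of classical solutions

Let $u$ be as in Theorem 3.1, and fix an open ball $\mathcal B$ with $\overline{\mathcal B}\subset O$. We first reduce to the following situation.

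**(L)** There are a compact set $\mathcal K_0\subset U_{\mathbb R}$, a compact neighbourhood $\mathcal K_1\subset U$ of $\mathcal K_0$, constants $M,\theta>0$ and a modulus of continuity, all deterministic, such that for $t<\tau$:

- $(x,J^{2m}u(t,x))\in\mathcal K_0$ for $x\in\overline{\mathcal B}$;
- $J^{2m}u(t,\cdot)$ has the given modulus of continuity on $\overline{\mathcal B}$;
- $|F|+|G|\le M$ on $\mathcal K_1$, and (2.2) holds on $\mathcal K_0$.

The data can be chosen so that these properties hold on all of $[0,\tau]$ with probability arbitrarily close to one. For the modulus, choose radii $r_i\downarrow0$ such that the oscillation at scale $r_i$ exceeds $1/i$ at some time with probability at most $\epsilon2^{-i}$.

The set of $(\omega,t)$ where one of the properties fails is progressive, so its début is a stopping time. We stop there and condition on this time being positive. It therefore suffices to prove almost sure assertions under (L). By Cauchy's estimates, each derivative of $F$ and $G$ then has a deterministic bound on a fixed neighbourhood of $\mathcal K_0$.

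**Proposition 6.2.** *Almost surely, $u\in C((0,\tau];C^\infty(\mathcal B))$.*

*Proof.* Fix $S\ge1$, $t_0>0$ and $x_0\in\mathcal B$, and let $\kappa>0$ be small. By (L), there is a deterministic $\varrho>0$ such that the ball $|x-x_0|\le2\varrho$ lies in $\mathcal B$ and, on this ball,
$$|x-x_0|+|J^{2m}u(t,x)-J^{2m}u(t,x_0)|\le\kappa .$$
Choose smooth cutoffs $\eta_i(t,x)\in[0,1]$, $i\ge0$, supported in $\{t>t_0,\ |x-x_0|<2\varrho\}$, such that:

- $\eta_0=1$ on $\{t\ge2t_0,\ |x-x_0|\le\varrho\}$;
- $\eta_{i+1}=1$ near $\operatorname{supp}\eta_i$;
- the derivatives of $\eta_i$ of order $n$ are $O(2^{in})$.

Put $v_i=\eta_iu$. Below, $C$ is deterministic and independent of $i,L,\kappa,\varrho,t_0$. We write $\Gamma_i$ for any quantity $C'2^{ip}$, where $p$ depends only on $S,m,d$, and $C'\ge1$ is deterministic and independent of $i$ and $L$.

Let $(\Xi,q)$ be $(F,2m)$ or $(G,m)$, and put $l=2m-q$. We suppress $t$ and write $\Xi'$ for the derivative in $(x,z)$. Set
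$$X_0=(x_0,J^qu(x_0)),\qquad y=(x,J^qu)-X_0,\qquad\Xi^0=\sum_{|\alpha|\le q}\partial_{z_\alpha}\Xi(X_0)\,\partial^\alpha .$$
Taylor's formula gives
$$\eta_i\,\Xi(x,J^qu)=\eta_i\,\Xi(X_0)+\Xi'(X_0)\,\eta_iy+\Psi(\eta_iy,\eta_{i+1}y), \tag{6.2}$$
where
$$\Psi(a,b)=\int_0^1\big[\Xi'(X_0+\vartheta b)-\Xi'(X_0)\big]a\,d\vartheta .$$
After multiplication by a fixed cutoff equal to one near the origin, $\Psi$ satisfies the assumptions of Lemma 6.1 with deterministic bounds.

For $j=i$ and $j=i+1$ we have $\eta_jy=(0,J^qv_j)+e_j$, where
$$e_j=\big(\eta_j(x-x_0),\ -\eta_jJ^qu(x_0)+[\eta_j,J^q]v_{i+2}\big).$$
The commutator has order $q-1$, so Lemma 6.1(c) gives $|e_j|_l\le\Gamma_i(1+|v_{i+2}|_{2m-1})$. Since $\|\eta_jy\|_\infty\le\kappa$, formula (6.2) and Lemma 6.1(b) yield
$$|\eta_i\,\Xi(x,J^qu)-\Xi^0v_i|_l\le C\kappa\big(|v_i|_{2m}+|v_{i+1}|_{2m}\big)+\Gamma_i\big(1+|v_{i+2}|_{2m-1}\big).$$
The last term also bounds $|(\partial_t\eta_i)u|_0$. By Lemma 6.1(c) with $\epsilon=\kappa/\Gamma_i$, it is at most $\kappa|v_{i+2}|_{2m}+\Gamma_i$, with a new $\Gamma_i$.

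The operator $\mathcal L^0=(F^0,G^0)$ has coefficients independent of $x$, so it commutes with $\Lambda$. It satisfies (H1) on $(H^{2m},H^m,L^2)$ by Lemma 4.2. The process $\Lambda v_i$ solves (4.1) with this operator and with
$$h=\Lambda\big(\eta_iF+(\partial_t\eta_i)u-F^0v_i,\ \eta_iG-G^0v_i\big).$$
By (4.2), the numbers $\Theta_i=\mathbb E\|\Lambda v_i\|_{\mathbb X(\tau)}^2$ satisfy
$$\Theta_i\le C\kappa^2(\Theta_i+\Theta_{i+1}+\Theta_{i+2})+C'2^{ip}.$$

We may take $p\ge4m$. Then (L) gives $\Theta_i=O(L^{2S}2^{ip})$, so $\Theta=\sum_i2^{-i(p+1)}\Theta_i$ is finite. Summing the inequalities gives
$$\Theta\le3\cdot4^{p+1}C\kappa^2\,\Theta+2C'.$$
Since $C$ and $p$ do not depend on $\kappa$, we can fix $\kappa$ so that the first term is at most $\Theta/2$. Thus $\Theta_0\le4C'$ for every $L$. Letting $L\to\infty$, we obtain
$$\mathbb E\sup_{t\le\tau}\|\eta_0u(t)\|_{S+m}^2<\infty .$$
For each $S$, countably many sets $\{t>2t_0,\ |x-x_0|<\varrho\}$ cover $(0,T]\times\mathcal B$. The assertion follows by Sobolev embedding and interpolation with the continuity of $u$. ∎

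### 6.3. Interior analyticity

*Proof of Theorem 3.1.* Fix an integer $s>2m+d/2$ and let $(V,H,V^*)=(H^{s+m},H^s,H^{s-m})$ on $\mathbb R^d$. We shrink $\mathcal B$, restart at a rational time $t_0>0$ on the event $\{\tau>t_0\}$, and stop once more. By Proposition 6.2, we may then assume (L) together with a deterministic bound for $u$ in $C([0,\tau];C^{s+3m+2}(\overline{\mathcal B}))$. Countably many such reductions cover $(0,\tau]\times O$ almost surely.

**Step 1. The family of transformations.** Let $\mathcal B'\Subset\mathcal B$ be a ball. Choose $\chi,\psi\in C_c^\infty(\mathcal B;[0,1])$ with $\chi=1$ on $\mathcal B'$ and $\psi=1$ near $\operatorname{supp}\chi$. Fix a coordinate direction $\mathbf e_j$ and set
$$\Phi_\lambda(t,x)=x+\lambda t\chi(x)\mathbf e_j,\qquad\partial_i^\lambda=\partial_i-\frac{\lambda t\,\partial_i\chi}{1+\lambda t\,\partial_j\chi}\,\partial_j .$$
Define $J_\lambda^q$ like $J^q$, with $\partial_i^\lambda$ in place of $\partial_i$. For small complex $\lambda$, the coefficients of $J^q_\lambda-J^q$ are holomorphic in $\lambda$, supported in $\operatorname{supp}\chi$, and $O(|\lambda|)$ in every $C^n$ norm.

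For small real $\lambda$, the map $\Phi_\lambda(t,\cdot)$ is a diffeomorphism of $\mathcal B$. The function $u_\lambda(t,x)=u(t,\Phi_\lambda(t,x))$ satisfies $J^q_\lambda u_\lambda=(J^qu)\circ\Phi_\lambda$, and
$$du_\lambda=\big[F(t,\Phi_\lambda,J_\lambda^{2m}u_\lambda)+\lambda\chi\,\partial_j^\lambda u_\lambda\big]dt+G(t,\Phi_\lambda,J^m_\lambda u_\lambda)\,dW. \tag{6.3}$$
To verify (6.3), test (2.1) with $(\varphi/\det\nabla\Phi_\lambda)\circ\Phi_\lambda^{-1}$, where $\varphi\in C_c^\infty(\mathcal B)$. This test function is deterministic and smooth in $t$, so the product rule has no covariation term.

**Step 2. An equation on $\mathbb R^d$.** For $(\Xi,q)=(F,2m)$ or $(G,m)$, complex $\lambda$ and $v\in V$, put
$$y_q=\big(\lambda t\chi\mathbf e_j,\ J^qv+(J^q_\lambda-J^q)(u+v)\big).$$
Since $s>2m+d/2$, we have for small $\lambda$
$$\|y_q\|_\infty\le C\big(|\lambda|+\|v\|_H\big),\qquad\|y_q-(0,J^qv)\|_{s+m-q}\le C|\lambda|\big(1+\|v\|_V\big). \tag{6.4}$$
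Hence there is a deterministic $r>0$ such that, for $|\lambda|<r$ and $\|v\|_H<r$, we can define
$$\mathcal M_\Xi(\lambda,v)=\psi\big[\Xi\big((x,J^qu)+y_q\big)-\Xi(x,J^qu)\big]$$
and
$$\mathcal M(\lambda,v)=\Big(\mathcal M_F(\lambda,v)+\lambda\chi\,\partial_j^\lambda(u+v)-(1-\psi)(-\Delta)^mv,\ \ \mathcal M_G(\lambda,v)\Big).$$

For small real $\lambda$, let $v_\lambda=u_\lambda-u$, extended by zero. Both $v_\lambda$ and the associated $y_q$ vanish outside $\operatorname{supp}\chi$, and $\psi=1$ near that set. Subtracting (2.1) from (6.3) therefore gives
$$dv_\lambda=\mathcal M(\lambda,v_\lambda)\,d\mathbf W,\qquad v_\lambda(0)=0 .$$

**Step 3. Verification of (H1) and (H2).** Define $\mathcal L=(A,B)$ by
$$A=\psi\sum_{|\alpha|\le2m}\partial_{z_\alpha}F(x,J^{2m}u)\,\partial^\alpha-(1-\psi)(-\Delta)^m,\qquad B=\psi\sum_{|\alpha|\le m}\partial_{z_\alpha}G(x,J^mu)\,\partial^\alpha .$$
Since $\psi^2\le\psi$, the left side of (2.2) for this pair is at most $-(\psi\theta+2(1-\psi))|\xi|^{2m}|\zeta|^2$. Lemma 4.2 gives (H1).

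Set $\mathcal N=\mathcal M-\mathcal L$. We have
$$\mathcal M_\Xi-\psi\,\Xi'(x,J^qu)(0,J^qv)=\psi\,\Xi'(x,J^qu)\big(y_q-(0,J^qv)\big)+\Psi(x,y_q),$$
where $\Psi$ is $\psi$ times the quadratic Taylor remainder. We cut $\Psi$ off outside a small ball in $y$ and regard it as a function of real and imaginary parts. Lemma 6.1(a) with $n=s+m-q$, together with (6.4), then gives
$$\|\mathcal N(\lambda,v)\|_Z\le C|\lambda|+C\big(|\lambda|+\|v\|_H\big)\|v\|_V .$$

In particular, $\mathcal N$ is locally bounded. The value of each of its components at a point $x$ is holomorphic in $(\lambda,v)$ and progressive. These point evaluations span a dense subspace of the dual of $Z=H^{s-m}\times\ell^2(H^s)$. Hence $\mathcal N$ is holomorphic and progressive with values in $Z$. After enlarging $\mu$ and $K$, we obtain (H2).

**Step 4. Conclusion.** Apply Theorem 5.1(c) to $v_\lambda$ for all rational $\lambda$ with $|\lambda|<\varepsilon$, and use $H\hookrightarrow C_b$. Almost surely on $\{\sigma_\varepsilon=\tau\}$ we get
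$$u(t,x+\lambda t\mathbf e_j)=u(t,x)+\sum_{n\ge1}\lambda^nw_n(t,x),\qquad|w_n(t,x)|\le C\varepsilon^{-n},$$
for $t\le\tau$ and $x\in\mathcal B'$. By continuity this holds for all real $|\lambda|<\varepsilon$. Taking all coordinate directions, we find that outside an event of probability at most $C\varepsilon^2$,
$$|\partial_j^nu(t,x)|\le C\,n!\,(\varepsilon t)^{-n},\qquad 0<t\le\tau,\quad x\in\mathcal B',\quad1\le j\le d,\quad n\ge0. \tag{6.5}$$

Mixed derivatives are handled by a classical argument of Bernstein. Take a cube $x_*+[-a,a]^d\subset\mathcal B'$, and let $t\ge t_1>0$. By (6.5), the periodic function
$$\vartheta\mapsto u\big(t,x_*+a(\cos\vartheta_1,\dots,\cos\vartheta_d)\big)$$
extends boundedly in each single variable to a strip $|\operatorname{Im}\vartheta_j|<c$, uniformly in $t$ and the other variables. Its Fourier coefficient of index $\mathbf n$ is therefore at most $Ce^{-c\max_j|n_j|}$.

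The Chebyshev expansion of $u(t,\cdot)$ thus converges on a fixed complex neighbourhood of the cube, with a bound independent of $t\in[t_1,\tau]$. Cauchy's estimates give (3.1). Letting $\varepsilon\to0$ completes the proof. ∎

*Proof of Corollary 3.2.* Let $\mathcal K_n\subset U$ be compact sets whose interiors increase to $U$. Take $n$, a rational time $t_0>0$, and a ball $\mathcal B\Subset O$ with rational centre and radius. On $\{\tau>t_0\}$ define
$$\sigma=\tau\wedge\inf\{t\ge t_0:(x,J^{2m}u(t,x))\notin\mathcal K_n\text{ for some }x\in\overline{\mathcal B}\}.$$
Conditionally on the event $\{\tau>t_0,\ \sigma>t_0\}\in\mathcal F_{t_0}$, the field $u$ is a classical solution on $[t_0,\sigma]\times\mathcal B$. So Theorem 3.1 applies there. By continuity, every point of $\mathcal R$ has a relative neighbourhood in one of the countably many sets $(t_0,\sigma]\times\mathcal B$. ∎

### 6.4. The Navier–Stokes equations

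*Proof of Theorem 3.3.* Let $s=d/2-1$ and $(V,H,V^*)=(H_\sigma^{s+1},H_\sigma^s,H_\sigma^{s-1})$. By conditioning on the size of $u(0)$ and stopping, we may assume that $\|u\|_{\mathbb X(\tau)}$ has a deterministic bound. In the coefficients below, we replace $u(t)$ by zero on the null set where $u(t)\notin V$.

Write (2.3) as $du=\mathcal Q(u)\,d\mathbf W$. The Sobolev product rule and interpolation give
$$\|P\operatorname{div}(v\otimes v')\|_{V^*}\le C\|v\|_{s+1/2}\|v'\|_{s+1/2}\le C\big(\|v\|_H\|v\|_V\|v'\|_H\|v'\|_V\big)^{1/2}. \tag{6.6}$$
Fix $j$. For complex $a$ with $|a|<r_0/2$, let $\mathcal Q_a$ be obtained from $\mathcal Q$ by evaluating $b_k,c_k,g_k,f$ at $x+a\mathbf e_j$. By (2.4) and (6.6), the map $(a,v)\mapsto\mathcal Q_a(v)\in Z$ is holomorphic, and
$$\|\mathcal Q_a(v)\|_Z\le C(1+\|v\|_H)(1+\|v\|_V). \tag{6.7}$$

**Step 1. The linearization.** Let $\mathcal L=(A,B)=\mathcal Q'(u)$, that is,
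$$Av=\nu\Delta v+\tfrac12\sum_kB_k^2v-P\operatorname{div}(u\otimes v+v\otimes u),\qquad Bv=(B_kv)_k .$$
Put $\gamma_k=\sup_\Sigma(|b_k|+|c_k|)$. The commutator $[\langle D\rangle^s,b_k\cdot\nabla]$ maps $H^s$ to $L^2$ with norm at most $C\gamma_k$. Since $b_k$ is real, integration by parts gives, for smooth solenoidal $v,v'$,
$$|(B_kv',v)_H+(v',B_kv)_H|\le C\gamma_k\|v'\|_H\|v\|_H .$$
Taking $v'=B_kv$, summing over $k$ and using density, we obtain
$$\sum_k\big(\operatorname{Re}\langle B_k^2v,v\rangle+\|B_kv\|_H^2\big)\le C\|v\|_V\|v\|_H,\qquad v\in V.$$
By (6.6) and the bound on $\|u\|_H$, the last term of $Av$ has $V^*$-norm at most $\frac\nu4\|v\|_V+C\|u\|_V\|v\|_H$. Hence (H1) holds with $\mu=C(1+\|u\|_V)$.

**Step 2. The family of transformations.** Translation by $\lambda\sqrt t\,\mathbf e_j$ produces a drift that is singular at $t=0$. To remove the singularity, we start translating the frequency $\xi$ only at time $\langle\xi\rangle^{-2}$. For real $\lambda$, define $u_\lambda$ by
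$$\widehat u_\lambda(t,\xi)=\exp\!\big(i\lambda\xi_j(\sqrt t-\langle\xi\rangle^{-1})_+\big)\,\widehat u(t,\xi). \tag{6.8}$$
This process has paths in $\mathbb X(\tau)$. Let $M_\lambda(t)$ and $R(t)$ be the Fourier multipliers with symbols
$$\exp\!\big(-i\lambda\xi_j\min\{\sqrt t,\langle\xi\rangle^{-1}\}\big)\qquad\text{and}\qquad\frac{i\xi_j}{2\sqrt t}\,\mathbf 1_{\{\sqrt t>\langle\xi\rangle^{-1}\}} .$$
On every Sobolev space, $M_\lambda$ is entire in $\lambda$ and has norm at most $e^{|\lambda|}$. Also $\|R(t)\|_{V\to V^*}\le1$.

We have $u_\lambda=M_\lambda[u(t,\cdot+\lambda\sqrt t\,\mathbf e_j)]$. For small real $\lambda$, the product rule applied to each Fourier coefficient gives
$$du_\lambda=\mathcal M(\lambda,u_\lambda)\,d\mathbf W,\qquad\mathcal M(\lambda,v)=M_\lambda\mathcal Q_{\lambda\sqrt t}(M_{-\lambda}v)+(\lambda Rv,0).$$
Thus $u_\lambda-u$ solves (5.1) with
$$\mathcal N(\lambda,v)=\mathcal M(\lambda,u+v)-\mathcal M(0,u+v)-\big(P\operatorname{div}(v\otimes v),0\big).$$
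Choose $r\le1$ with $r\sqrt T\le r_0/2$. For $|\lambda|<r$ and $\|v\|_H<r$, the Schwarz lemma, (6.7) and (6.6) give
$$\|\mathcal N(\lambda,v)\|_Z\le C|\lambda|\big(1+\|u\|_V+\|v\|_V\big)+C\|v\|_H\|v\|_V .$$
After enlarging $\mu$ and $K$, this is (H2).

**Step 3. Conclusion.** By Theorem 5.1, almost surely on $\{\sigma_\varepsilon=\tau\}$ we have $u_\lambda=u+w(\lambda)$ for all rational $\lambda$ with $|\lambda|<\varepsilon$. By the identity theorem, the Fourier coefficients of $u+w(\lambda)$ are given by (6.8) for all complex $|\lambda|<\varepsilon$.

Take $\lambda=\pm i\varepsilon/2$. Since $|\xi_j|(\sqrt t-\langle\xi\rangle^{-1})_+\ge|\xi_j|\sqrt t-1$, we obtain
$$\sup_{t\le\tau}\big\|e^{\varepsilon\sqrt t\,|D_j|/2}u(t)\big\|_H\le C .$$
Outside an event of probability at most $C\varepsilon^2$, this holds for every $j$. Since $|\xi|\le\sqrt d\max_j|\xi_j|$, the assertion then holds with $\rho=\varepsilon/(2\sqrt d)$. Letting $\varepsilon\to0$ completes the proof. ∎

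## 7. Concluding Remarks

In Section 6.3 the Taylor coefficients are $w_n=(t\chi)^n\partial_j^nu/n!$. Such powers of a single cutoff appear in Kato's proof of elliptic analyticity [13]. Here their generating function replaces the combinatorial estimates and provides one stopping time for all orders.

Power series in a parameter were studied by Lototsky [17] for a class of second order stochastic parabolic equations. Theorem 5.1 gives almost sure convergence when the nonlinearity has the highest order in both the drift and the noise, and is defined only near the reference solution. The radius of convergence is random, and part (a) of the theorem bounds the probability that it is small.

For scalar second order equations, gradient noise can often be removed by a stochastic flow of diffeomorphisms, as in [3]. No such transformation is available for general matrix-valued noise or for noise of higher order. The present argument uses only the mean-square estimate (4.2), and so treats these cases together.

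Theorem 3.1 takes a classical solution as given. It makes no assertion about existence, about the regularity of weak solutions, or about behaviour at $\partial O$.

## References

[1] A. Agresti and M. Veraar. Nonlinear parabolic stochastic evolution equations in critical spaces part II: blow-up criteria and instantaneous regularization. *J. Evol. Equ.* 22 (2022). arXiv:2012.04448.

[2] A. Agresti and M. Veraar. Stochastic Navier–Stokes equations for turbulent flows in critical spaces. *Comm. Math. Phys.* 405 (2024). arXiv:2107.03953.

[3] A. Agresti, M. Sauerbrey and M. Veraar. A stochastic flow approach to De Giorgi–Nash–Moser estimates for SPDEs with smooth transport noise. arXiv:2511.12692.

[4] S. B. Angenent. Nonlinear analytic semiflows. *Proc. Roy. Soc. Edinburgh Sect. A* 115 (1990), 91–107.

[5] M. S. Aydın and F. Xu. The Navier–Stokes equations with transport noise in critical $H^{1/2}$ space. arXiv:2511.04138.

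[6] S. Bernstein. Sur la nature analytique des solutions des équations aux dérivées partielles du second ordre. *Math. Ann.* 59 (1904), 20–76.

[7] D. Crisan and P. R. Mensah. Spatial analyticity and exponential decay of Fourier modes for the stochastic Navier–Stokes equation. arXiv:2209.14862.

[8] A. Debussche, S. de Moor and M. Hofmanová. A regularity result for quasilinear stochastic partial differential equations of parabolic type. *SIAM J. Math. Anal.* 47 (2015), 1590–1614.

[9] K. Du and J. Liu. On the Cauchy problem for stochastic parabolic equations in Hölder spaces. *Trans. Amer. Math. Soc.* 371 (2019), 2643–2664.

[10] J. Escher, J. Prüss and G. Simonett. A new approach to the regularity of solutions for parabolic equations. In *Evolution Equations*, Dekker, 2003, 167–190.

[11] C. Foias and R. Temam. Gevrey class regularity for the solutions of the Navier–Stokes equations. *J. Funct. Anal.* 87 (1989), 359–369.

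[12] A. Friedman. On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations. *J. Math. Mech.* 7 (1958), 43–59.

[13] K. Kato. New idea for proof of analyticity of solutions to analytic nonlinear elliptic equations. *SUT J. Math.* 32 (1996), 157–161.

[14] N. V. Krylov. An analytic approach to SPDEs. In *Stochastic Partial Differential Equations: Six Perspectives*, Amer. Math. Soc., 1999, 185–242.

[15] N. V. Krylov and B. L. Rozovskii. Stochastic evolution equations. *J. Soviet Math.* 16 (1981), 1233–1277.

[16] W. Liu and M. Röckner. *Stochastic Partial Differential Equations: An Introduction.* Springer, 2015.

[17] S. Lototsky. Small perturbation of stochastic parabolic equations: a power series analysis. *J. Funct. Anal.* 193 (2002), 94–115.

[18] Q. Lü and Y. Wang. Null controllability of a stochastic parabolic equation with a space-dependent analytic noise coefficient. arXiv:2609.28937.

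[19] K. Masuda. On the regularity of solutions of the nonstationary Navier–Stokes equations. In *Approximation Methods for Navier–Stokes Problems*, Lecture Notes in Math. 771, Springer, 1980, 360–370.

[20] J. C. Mattingly. The dissipative scale of the stochastic Navier–Stokes equation: regularization and analyticity. *J. Stat. Phys.* 108 (2002), 1157–1179.

[21] I. G. Petrowsky. Sur l'analyticité des solutions des systèmes d'équations différentielles. *Mat. Sbornik* 5 (1939), 3–70.

[22] A. Shirikyan. Analyticity of solutions of randomly perturbed two-dimensional Navier–Stokes equations. *Russian Math. Surveys* 57 (2002), 785–799.

[23] L. Tartar. Interpolation non linéaire et régularité. *J. Funct. Anal.* 9 (1972), 469–489.
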